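\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ep}{\epsilon}
\newcommand{\les}{\lesssim}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title{Density of analytic compressible flows in domains with a solid wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the non-isentropic compressible Euler equations in a bounded or exterior domain with an analytic impermeable boundary. A solution can be analytic up to the boundary only if its initial datum satisfies infinitely many nonlinear compatibility conditions, and these cannot be arranged by a local modification of the datum. We prove that data generating analytic solutions are dense in the Sobolev phase space. Their entropy and vorticity may be prescribed, and their analyticity radius may be taken independent of the Mach number. The data are obtained from an elliptic problem in imaginary time. The method also applies to quasilinear wave systems with the Dirichlet boundary condition.
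\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a domain without boundary, every analytic datum for the compressible Euler equations generates an analytic solution, and analyticity persists while the solution is smooth; see \cite{AM,KN} for results of this type. Since analytic functions are dense in Sobolev spaces, there are many analytic flows. A solid wall changes the picture. The classical existence theory \cite{E,BV,S,A} requires the datum to satisfy compatibility conditions on the boundary, one for each derivative of the solution, so an analytic solution needs all of them. For smooth data this is a mild restriction, because the conditions can be met one at a time by corrections supported near the wall. This is how compatible data are produced in \cite{RM} for linear systems and in \cite{L} for a compressible liquid. In \cite{LL}, finitely many conditions are met by solving an elliptic system. An analytic datum admits no local correction, and a finite number of conditions is not enough.

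The issue has arisen several times in the theory of singular limits. Jang, Kukavica, and Li proved that the low Mach number limit holds in analytic norms, first in the whole space \cite{JKL1} and then in exterior domains \cite{JKL2}. The second result assumes that the data are analytic, uniformly in the Mach number, and compatible to all orders. The compatibility is verified there only for non-analytic data vanishing near the boundary. Masmoudi, Sun, Wang, and Zhang \cite{MSWZ} point to the infinite number of compatibility conditions as a restrictive feature of the analytic framework for compressible fluids. For the incompressible inflow-outflow problem, the conditions are bypassed in \cite{KOS}. For linear conservative problems, time-analytic solutions are dense by the spectral theorem; cf.~\cite{Ne}. For the nonlinear compressible system in a general analytic domain, we know of no earlier construction of analytic compatible data beyond special solutions such as steady flows. Such data need not be plentiful. For example, for $\partial_tu+\partial_xu=0$ on $(0,1)$ with $u(t,0)=0$, the only one is zero.

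We show here that, for an impermeable wall, analytic compatible data are dense among all data admitted by the Sobolev theory (Theorem~\ref{T1}). No smallness, symmetry, or subsonic assumption is made. The construction is uniform in the Mach number (Theorem~\ref{T2}). In particular, the hypotheses of \cite{JKL2} are met by a dense set of ill-prepared data.

Instead of solving the compatibility conditions, we construct a solution for imaginary times $t$ and take its value at $t=0$. In imaginary time the acoustic part of the system is elliptic. The Taylor polynomial in $t$ of a smooth compatible datum is an approximate solution, and we correct it by the inverse function theorem, as in the classical proof of local solvability for nonlinear elliptic equations \cite[Ch.~14]{T3}. A reflection symmetry makes the value at $t=0$ real. Continuation to imaginary time has been used for other purposes in \cite{Ch,GW}.

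The main difficulty is that the Euler system does not become elliptic. The entropy and the vorticity are transported, and a transport equation is ill-posed in imaginary time. We therefore work in Lagrangian coordinates and replace the solenoidal part of the momentum equation by the Weber formula. As in the incompressible case \cite{EM,BF}, this formulation loses no derivatives. The resulting problem couples an elliptic system with integral equations in time, so its analyticity has to be proved separately. We first treat the time and the tangential directions and then recover the normal direction from the equations, in the same order as in \cite{Ko,CKV,JKL2}. For the first step, we apply the parameter method of \cite{An,EPS} to the flows of global analytic tangential vector fields. For the second, we use the abstract Cauchy--Kovalevskaya theorem.

Section~\ref{s2} contains the equations and the notation. In Section~\ref{s3}, we introduce the tangential flows and state the results, along with Lemma~\ref{main}, on which they rest. The problem in imaginary time is solved in Section~\ref{s4}. Sections~\ref{s5} and~\ref{s6} establish the analyticity and complete the proof of Lemma~\ref{main}. The theorems on the Euler equations are deduced in Section~\ref{s7}, and wave systems are treated in Section~\ref{s8}.

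\section{The setting and notation}\label{s2}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded or exterior domain lying on one side of its nonempty, compact, real-analytic boundary. Denote by $\nu$ the outward unit normal. We write the Euler equations in the form used in \cite{MS,A},
\begin{equation}\label{euler0}
\begin{gathered}
a(\partial_tp+v\cdot\nabla p)+\ep^{-1}\dive v=0,\qquad
b(\partial_tv+v\cdot\nabla v)+\ep^{-1}\nabla p=0,\\
\partial_tS+v\cdot\nabla S=0,\qquad v\cdot\nu|_{\partial\Omega}=0 .
\end{gathered}
\end{equation}
Here $\ep$ is the Mach number, $e^{\ep p}$ is the pressure, $v$ is the velocity, and $S$ is the entropy. The coefficients $a=a(S,\ep p)$ and $b=b(S,\ep p)$ are positive real-analytic functions on $\R^2$. For an ideal gas with adiabatic exponent $\gamma_0$, we have $a=1/\gamma_0$ and $b=\exp(((1-\gamma_0)\ep p-S)/\gamma_0)$. The choice $\ep=1$ gives the unscaled equations. Measuring time in units of $\ep$, we obtain
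\begin{equation}\label{euler}
\begin{gathered}
a(\partial_tp+\ep v\cdot\nabla p)+\dive v=0,\qquad
b(\partial_tv+\ep v\cdot\nabla v)+\nabla p=0,\\
\partial_tS+\ep v\cdot\nabla S=0,\qquad v\cdot\nu|_{\partial\Omega}=0 .
\end{gathered}
\end{equation}
We work with \eqref{euler}, which makes sense for every $\ep\in\R$. For $\ep=0$, it is the system of linear acoustics in a medium with variable entropy.

Given a datum $U_0=(p_0,v_0,S_0)$, the differential equations in \eqref{euler} determine the formal derivatives $U_j=(p_j,v_j,S_j)=\partial_t^jU|_{t=0}$. The \emph{compatibility condition of order $j$} reads
\[
\cC_j(U_0):=v_j\cdot\nu|_{\partial\Omega}=0 .
\]
For $\ep\ne0$, these conditions are the same for \eqref{euler0} and \eqref{euler}. We fix an integer $m>d/2+1$ and define the phase space
\[
\cM^m_\ep=\{U_0\in H^m(\Omega):\ \cC_j(U_0)=0\text{ for }0\le j\le m-1\}.
\]
We also set $k=m+2$ and $N=k+1$. The analytic spaces are given by
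\[
\|f\|_{X(\tau)}=\sum_{\beta\in\mathbb N_0^d}\frac{\tau^{|\beta|}}{\beta!}\|\partial^\beta f\|_{L^2(\Omega)},
\qquad \cA=\bigcup_{\tau>0}X(\tau).
\]
The class $\cA$ contains the restrictions of Schwartz functions with compactly supported Fourier transform, and is thus dense in every $H^j(\Omega)$.

Let $Q$ be the orthogonal projection in $L^2(\Omega)$ onto the closure of $\nabla H^1(\Omega)$, and let $P=I-Q$. The range of $P$ consists of the divergence-free fields with zero normal trace. If $u\in L^2$ satisfies $u\cdot\nu|_{\partial\Omega}=0$ and $\dive u,\curl u\in H^j$, then $u\in H^{j+1}$ and
\begin{equation}\label{dc}
\|u\|_{H^{j+1}}\les\|\dive u\|_{H^j}+\|\curl u\|_{H^j}+\|u\|_{L^2},
\end{equation}
where $\curl u=\nabla u-(\nabla u)^T$. See \cite{BB} and \cite[Ch.~5]{T1} for bounded domains; the exterior case follows by a cutoff. Consequently, $P$ and $Q$ are bounded on every $H^j$, and
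\begin{equation}\label{Pgain}
\|PG\|_{H^{j+1}}\les\|\curl G\|_{H^j}+\|G\|_{L^2}.
\end{equation}
We use the convention $(\nabla u)_{ij}=\partial_ju_i$. The dot product of complex vectors is bilinear. A map between Banach spaces is called analytic if it has a local holomorphic extension to the complexifications.

\section{Analytic tangential flows and the main results}\label{s3}

\subsection{Tangential flows}
Global analytic vector fields tangent to the boundary were constructed in \cite{Ko} for bounded domains. For exterior domains, they were obtained in \cite{JKL2} from a Dirichlet problem for $1-\Delta$. We need a variant in which the fields also span uniformly away from the boundary.

Let $1-\psi\in H^1(\Omega)$ be the solution of $(1-\Delta)(1-\psi)=0$ with $\psi|_{\partial\Omega}=0$. By the maximum principle and the Hopf lemma, $\psi>0$ in $\Omega$ and $\partial_\nu\psi<0$ on $\partial\Omega$. In the exterior case, $\psi\to1$ at infinity. By analytic regularity up to the boundary \cite{MN} and interior estimates, $\psi$ has a bounded holomorphic extension to a set $\{z\in\mathbb C^d:\dist(z,\Omega)<\tau_0\}$. Define
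\[
M=(\psi+\nabla\psi\cdot\nabla\psi)I-\nabla\psi\otimes\nabla\psi .
\]
Then $M\ge\psi I$ in $\Omega$, while on $\partial\Omega$ the matrix $M$ is a positive multiple of the projection onto the tangent plane. For small $\mu\in\mathbb C^d$, let $\Phi_\mu$ be the time-one map of the vector field $M(x)\mu$.

\begin{Lemma}\label{flow}
For small real $\mu$, the map $\Phi_\mu$ is a diffeomorphism of $\bar\Omega$. The function $\Phi_\mu(z)-z=M(z)\mu+O(|\mu|^2)$ is bounded and holomorphic for small $\mu$ and $\dist(z,\Omega)<\tau_0/2$. For $f\in\cA$ and $j\ge0$, the map $\mu\mapsto f\circ\Phi_\mu\in H^j(\Omega)$ is analytic near zero.
\end{Lemma}

\begin{proof}
The first two claims follow from the tangency of $M\mu$ and the holomorphic dependence of flows on parameters. By Cauchy's estimates, $\mu\mapsto\Phi_\mu-\mathrm{id}\in W^{j,\infty}(\Omega)$ is holomorphic, with norm $O(|\mu|)$. Hence the series $f\circ\Phi_\mu=\sum_\beta\partial^\beta f\,(\Phi_\mu-\mathrm{id})^\beta/\beta!$ converges in $H^j$, uniformly for small complex $\mu$.
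\end{proof}

\subsection{Main results}
All data in the following statements are real. Our first theorem asserts the density of analytic compatible data.

\begin{Theorem}\label{T1}
Let $\ep_0\in\R$, $U_0=(p_0,v_0,S_0)\in\cM^m_{\ep_0}$, and $\delta>0$. There exist $\tau,T,\ep_1>0$ and a bounded analytic map
\[
(\ep_0-\ep_1,\ep_0+\ep_1)\ni\ep\mapsto U_0^\ep=(p^\ep_0,v^\ep_0,S^\ep_0)\in X(\tau)
\]
with the following properties.
\begin{enumerate}
\item[(i)] We have $\|U_0^\ep-U_0\|_{H^m}<\delta$.
\item[(ii)] The datum $U^\ep_0$ generates a solution of \eqref{euler} which is real-analytic on $[-T,T]\times\bar\Omega$. In particular, it satisfies the compatibility conditions of all orders.
\item[(iii)] The functions $S^\ep_0$ and $Pv^\ep_0$ do not depend on $\ep$. If $S_0\in\cA$, then $S^\ep_0=S_0$, and if $Pv_0\in\cA$, then $Pv^\ep_0=Pv_0$.
\end{enumerate}
\end{Theorem}

The numbers $\tau$ and $T$ depend on $\delta$, and we make no claim about analyticity for later times. Since $C_c^\infty(\Omega)\subset\cM^m_\ep$, the analytic compatible data are also dense in $L^2(\Omega)$. The second theorem concerns the dependence on the Mach number.

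\begin{Theorem}\label{T2}
{\rm(a)} Let $\mathsf K\subset[0,1]\times H^m(\Omega)$ be a compact set of pairs $(\ep,U_0)$ with $U_0\in\cM^m_\ep$, and let $\delta>0$. There exist $\tau,C>0$ such that for each $(\ep,U_0)\in\mathsf K$ there is a datum $\tilde U_0$, compatible to all orders at the Mach number $\ep$, with $\|\tilde U_0-U_0\|_{H^m}<\delta$ and $\|\tilde U_0\|_{X(\tau)}\le C$.

{\rm(b)} Let $S,w\in\cA$, with $\dive w=0$ and $w\cdot\nu|_{\partial\Omega}=0$. There exist $\tau,C>0$ and, for all small $\ep$, data $U_0^\ep$ compatible to all orders such that
\[
\|U^\ep_0-(0,w,S)\|_{X(\tau)}\le C|\ep|,\qquad S_0^\ep=S,\qquad Pv^\ep_0=w .
\]
\end{Theorem}

Thus every analytic datum for the stratified incompressible Euler equations is a limit of well-prepared analytic compressible data. Theorem~\ref{T1} with $\ep_0=0$ gives ill-prepared families near any element of $\cM^m_0$. If $S_0$ is first approximated by a Schwartz function in $\cA$, as the proof allows, these families satisfy all the assumptions on the data in the uniform bound and the convergence theorem of \cite{JKL2}.

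The third theorem covers nonlinear elastodynamics with a clamped boundary. Let $\mathbf f\colon\R^{n\times d}\to\R^{n\times d}$ be real-analytic, and consider
\begin{equation}\label{wave}
\partial_t^2u=\dive\mathbf f(\nabla u),\qquad u|_{\partial\Omega}=0,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1).
\end{equation}

\begin{Theorem}\label{T3}
Let $\Omega$ be bounded. Assume that $u_0,u_1\in C^\infty(\bar\Omega)$, that all the formal derivatives $u_j=\partial_t^ju|_{t=0}$ vanish on $\partial\Omega$, and that $\mathbb A=\mathbf f'(\nabla u_0)$ satisfies
\[
\mathbb A(x)(y\otimes z):(y\otimes z)>0,\qquad x\in\bar\Omega,\quad y\in\R^n\setminus\{0\},\quad z\in\R^d\setminus\{0\}.
\]
Then $(u_0,u_1)$ is a limit in $C^\infty(\bar\Omega)$ of data generating solutions of \eqref{wave} which are real-analytic near $\{0\}\times\bar\Omega$.
\end{Theorem}

Theorem~\ref{T1} is reduced in Section~\ref{s7} to the following statement, in which $H^\infty=\bigcap_jH^j(\Omega)$.

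\begin{Lemma}\label{main}
Let $S,w\in\cA$ and $p_0,v_0\in H^\infty$, with $Pv_0=Pw$. Assume that $U_0=(p_0,v_0,S)$ satisfies the compatibility conditions of orders $0,\dots,N$ for $\ep=\ep_0$. Then, for every $\delta>0$, there is a family $U_0^\ep$ as in Theorem~\ref{T1} which satisfies {\rm(i)}, {\rm(ii)}, $S^\ep_0=S$, and $Pv_0^\ep=Pw$.
\end{Lemma}

The hypotheses of Lemma~\ref{main} are in force throughout Sections~\ref{s4}--\ref{s6}.

\section{The Euler equations in imaginary time}\label{s4}

\subsection{Lagrangian formulation}
From now on, $x$ is the Lagrangian label, $V=(p,v)$ denotes the Lagrangian pressure and velocity, and $D=\partial_t$. The entropy is the given function $S(x)$. Put
\[
h(\ep,S,p)=\int_0^p\frac{dp'}{b(S,\ep p')},\qquad\Theta=\partial_Sh,
\]
and define $\xi$ and $\theta$ by
\begin{equation}\label{xitheta}
D\xi=v,\qquad D\theta=\Theta(\ep,S,p),\qquad (\xi,\theta)|_{t=0}=0 .
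\end{equation}
The flow map is $\eta=x+\ep\xi$, and we write $F=\nabla\eta$. Set
\begin{align*}
R_1&=aDp+\tr(\nabla v\,F^{-1}),& R_2&=F^TDv+b^{-1}\nabla p,\\
R_3&=F^Tv-\theta\nabla S-w,& R_4&=v\cdot\nabla\psi(\eta).
\end{align*}
The system \eqref{euler} becomes $R_1=0$, $R_2=0$, and $R_4|_{\partial\Omega}=0$. Since $\nabla h=b^{-1}\nabla p+\Theta\nabla S$, we have
\begin{equation}\label{weber}
R_2=DR_3+\nabla\bigl(h-\tfrac{\ep}{2}v\cdot v\bigr),\qquad\text{and thus}\qquad PR_2=DPR_3 .
\end{equation}
Therefore, the system together with the condition $Pv(0)=Pw$ is equivalent to $\cR=0$, where
\[
\cR(V,\xi,\theta)=\bigl(\ell R_1,\ \ell QR_2,\ PR_3,\ R_4|_{\partial\Omega}\bigr)
\]
and $\ell\in(0,1]$ is a parameter chosen below.

We next define an approximate solution. The Eulerian polynomial $\sum_{j\le N}t^jU_j/j!$ solves the differential equations in \eqref{euler}, with $\ep=\ep_0$, up to $O(t^N)$. Its velocity is tangent to $\partial\Omega$ for all $t$, so the associated flow preserves $\partial\Omega$. After composition with this flow, the entropy equals $S+O(t^{N+1})$, while $R_1,R_2=O(t^N)$ and $R_4|_{\partial\Omega}=0$. Let
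\begin{equation}\label{Va}
V^a=(p^a,v^a)=\sum_{j=0}^N\frac{t^j}{j!}V_j,\qquad V_j\in H^\infty,\qquad V_0=(p_0,v_0),
\end{equation}
be the Taylor polynomial of the composed pressure and velocity, and define $\xi^a,\theta^a$ by \eqref{xitheta}. The function $\cR^a=\cR(V^a,\xi^a,\theta^a)$ is holomorphic for small $t$, with values in Sobolev spaces of any fixed order. By \eqref{weber} and $Pv_0=Pw$,
\begin{equation}\label{flat}
\cR^a=O(t^{N}).
\end{equation}

\subsection{The model operator}
Now let $t=i\ell s$, with $s\in I=(-2,2)$, so that $\ell D=-i\partial_s$. Denote by $Z^j$ the complex space $H^j(I\times\Omega)$ with the norm
\[
\|f\|_j^2=\sum_{n+|\beta|\le j}\|\partial_s^n(\ell\partial_x)^\beta f\|^2_{L^2(I\times\Omega)} .
\]
Let $Z^j_\sharp$ be the subspace of functions whose extension by $f(s+4)=-f(s)$ is locally of class $H^j$ in time and space. Let $B_\sharp$ be the space of traces of $Z^k_\sharp$ on $I\times\partial\Omega$, with the quotient norm. We use the same symbols for vector-valued functions. The following operators are bounded uniformly in $\ell$:
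\begin{itemize}
\item $P$, $Q$, and multiplication by a fixed function in $W^{j,\infty}$, on $Z^j$;
\item $\ell\nabla$ and $\ell D$, from $Z^{k}$ to $Z^{k-1}$.
\end{itemize}
For $\sigma\in\{0,1\}$, we also have
\begin{equation}\label{J}
J_\sigma f:=i\ell\int_\sigma^sf\,ds',\qquad\|J_\sigma f\|_k\les\ell\|f\|_k .
\end{equation}
In this notation, \eqref{xitheta} reads $\xi=J_0v$ and $\theta=J_0\Theta$.

Let $b_0$ and $c$ be the values of $b$ and $ab$ at $(S,\ep p^a|_{t=0})$. For $W=(q,u)$, define
\[
\Lambda W=(b_0q,u),\qquad
\cL W=\bigl(\ell(cDq+\dive u),\ \ell Q(Du+\nabla q),\ Pu,\ u\cdot\nabla\psi|_{\partial\Omega}\bigr).
\]
We consider $\cL$ as an operator from $\cX=Z^k_\sharp\times Z^k_\sharp$ to $\cY=Z^{k-1}_\sharp\times QZ_\sharp^{k-1}\times PZ^k_\sharp\times B_\sharp$.

\begin{Lemma}\label{model}
For $\ep=\ep_0$ and $V^a$ as in \eqref{Va}, the operator $\cL\colon\cX\to\cY$ is invertible, and $\|\cL^{-1}\|\les1$ uniformly in $\ell\in(0,1]$.
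\end{Lemma}

\begin{proof}
Let $(f,G,K,g)\in\cY$, and let $\tilde g\in Z^k_\sharp$ be an extension of $g$ with $\|\tilde g\|_k\le2\|g\|$. The field
\[
\tilde u=K+Q\Bigl(\frac{\tilde g\,\nabla\psi}{\psi+|\nabla\psi|^2}\Bigr)
\]
satisfies $P\tilde u=K$, $\tilde u\cdot\nabla\psi|_{\partial\Omega}=g$, and $\|\tilde u\|_k\les\|K\|_k+\|g\|$. Subtracting $(0,\tilde u)$ from $W$, we may assume that $K=0$ and $g=0$. The problem is then
\[
-i\partial_sW+\ell AW=E:=(f/c,G),\qquad A(q,u)=(c^{-1}\dive u,\nabla q),
\]
with $u=Qu$ and $u\cdot\nu|_{\partial\Omega}=0$. The operator $A$, with the domain given by $q\in H^1$, $\dive u\in L^2$, and $u\cdot\nu|_{\partial\Omega}=0$, is skew-adjoint on $L^2(c\,dx)\times QL^2$.

Expand $W=\sum_{n\in\mathbb Z}W_ne^{i\omega_ns}$, with $\omega_n=(2n+1)\pi/4$, and likewise $E$. Since $\omega_n$ is real and nonzero, the equation $(\omega_n+\ell A)W_n=E_n$ has a unique solution, and $|\omega_n|\|W_n\|_{L^2}\les\|E_n\|_{L^2}$. Write $|f|_j=\sum_{|\beta|\le j}\|(\ell\partial_x)^\beta f\|_{L^2(\Omega)}$. The velocity component of $W_n$ is curl-free, so \eqref{dc} gives, for $j\le k-1$,
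\[
|W_n|_{j+1}\les|\ell AW_n|_j+|W_n|_0\les|E_n|_j+|\omega_n||W_n|_j .
\]
By induction, $\sum_{j\le k}|\omega_n|^{k-j}|W_n|_j\les\sum_{j\le k-1}|\omega_n|^{k-1-j}|E_n|_j$. The lemma follows from Parseval's identity.
\end{proof}

\subsection{The nonlinear operator}
We first check that $\cR$ does not lose derivatives. The only term requiring care is $P((\nabla\xi)^Tv)$. Since $(\nabla\xi)^Tv+(\nabla v)^T\xi=\nabla(\xi\cdot v)$, we have
\begin{equation}\label{swap}
P\bigl((\nabla\xi)^Tv\bigr)=-P\bigl((\nabla v)^T\xi\bigr).
\end{equation}

\begin{Lemma}\label{bil}
For fixed $\ell$, the bilinear map $(\xi,v)\mapsto P((\nabla\xi)^Tv)$ is bounded from $Z^k\times Z^k$ to $Z^k$.
\end{Lemma}

\begin{proof}
The space $Z^{k-1}$ is an algebra. Hence it contains $(\nabla\xi)^Tv$ and its curl, which is bilinear in $\nabla\xi$ and $\nabla v$. By \eqref{Pgain}, the function $P((\nabla\xi)^Tv)$ and its spatial gradient belong to $Z^{k-1}$. So does its time derivative, which by \eqref{swap} equals $P((\nabla\xi)^T\partial_sv)-P((\nabla v)^T\partial_s\xi)$.
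\end{proof}

Fix an even function $\chi\in C_c^\infty(I)$ with $\chi=1$ on $[-1,1]$. For small $\ell$, the functions $p^a-p_0$, $\xi^a$, and $\nabla\xi^a$ are uniformly small. By Lemma~\ref{bil} and the algebra property, $\chi\cR$ is then an analytic function of $(V,\xi,\theta,\ep)\in Z^k\times Z^k\times Z^k\times\mathbb C$ near $(V^a,\xi^a,\theta^a,\ep_0)$, with values in $\cY$.

At any such point, denote by $\cK_\sigma W$ the derivative of $\cR$ in the direction
\[
\dot V=\Lambda W,\qquad\dot\xi=J_\sigma u,\qquad\dot\theta=J_\sigma(b_0q\,\partial_p\Theta).
\]
The case $\sigma=0$ corresponds to \eqref{xitheta}. The case $\sigma=1$ is needed in Section~\ref{s5}.

\begin{Lemma}\label{lin}
If $\ell$ is sufficiently small, then $(1-\chi)\cL+\chi\cK_\sigma\colon\cX\to\cY$ is invertible at the point $(V^a,\xi^a,\theta^a,\ep_0)$, for $\sigma=0,1$.
\end{Lemma}

\begin{proof}
Using \eqref{swap} in the third line, we compute
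\begin{align*}
\ell\dot R_1&=ab_0\,\ell Dq+\tr(\ell\nabla u\,F^{-1})+\ell b_0q\,\partial_pa\,Dp^a-\ep\tr\bigl(\nabla v^aF^{-1}(\ell\nabla\dot\xi)F^{-1}\bigr),\\
\ell\dot R_2&=F^T\ell Du+b^{-1}\ell\nabla(b_0q)+\ell b_0q\,\partial_p(b^{-1})\nabla p^a+\ep(\ell\nabla\dot\xi)^TDv^a,\\
P\dot R_3&=Pu+P\bigl(\ep(\nabla\xi^a)^Tu-\ep(\nabla v^a)^T\dot\xi-\dot\theta\nabla S\bigr),\\
\dot R_4&=u\cdot\nabla\psi(\eta^a)+\ep v^a\cdot\nabla^2\psi(\eta^a)\dot\xi .
\end{align*}
All the coefficients, including $Dp^a$ and $Dv^a$, are bounded in $W^{k,\infty}(I\times\Omega)$ uniformly in $\ell$. In the same space, the functions
\[
ab_0-c,\quad b^{-1}b_0-1,\quad F-I,\quad F^{-1}-I,\quad\nabla\xi^a,\quad\nabla\psi(\eta^a)-\nabla\psi
\]
are $O(\ell)$, because they are smooth functions of $t=i\ell s$ vanishing at $t=0$. Also, $\|\dot\xi\|_k+\|\dot\theta\|_k\les\ell\|W\|_k$ by \eqref{J}. Comparing with the definition of $\cL$, we obtain $\|\chi(\cK_\sigma-\cL)\|\les\ell$. The claim now follows from Lemma~\ref{model}.
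\end{proof}

We fix such a value of $\ell$. Constants may depend on it from now on.

\subsection{Construction of the solution}
For $\kappa\in(0,1/2]$, let $\chi_\kappa(s)=\chi(s/\kappa)$. We allow $\ep$ and the coefficients $V_j$ of $V^a$ to vary; the objects $\cR^a$, $\cL$, and $\Lambda$ vary with them. Consider the equation
\begin{equation}\label{eq}
(1-\chi)\cL W+\chi\,\cR(V,\xi,\theta)=\chi(1-\chi_\kappa)\cR^a,
\end{equation}
where $V=V^a+\Lambda W$, $\xi=J_0v$, and $\theta=J_0\Theta$. Any solution satisfies $\cR(V,\xi,\theta)=0$ for $|s|\le\kappa$.

\begin{Lemma}\label{exist}
Given $\delta>0$, there exist $\kappa$, real coefficients $V_0,\dots,V_N\in\cA$, and an analytic map $\ep\mapsto W^\ep\in\cX$, defined near $\ep_0$, such that $W^\ep$ solves \eqref{eq} and the following holds for real $\ep$.
\begin{enumerate}
\item[(a)] The operators $(1-\chi)\cL+\chi\cK_\sigma$, $\sigma=0,1$, are invertible at the solution.
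\item[(b)] We have $V(-s)=\overline{V(s)}$.
\item[(c)] We have $\|V|_{s=0}-(p_0,v_0)\|_{H^m}<\delta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\pi=(\ep,V_0,\dots,V_N)\in\R\times H^k(\Omega)^{N+1}$, and let $\pi_0$ be the value given by $\ep_0$ and \eqref{Va}. Since $\chi\chi_\kappa=\chi_\kappa$, the equation \eqref{eq} may be written as
\[
\cG(W,\pi):=(1-\chi)\cL W+\chi\bigl(\cR(V,\xi,\theta)-\cR^a\bigr)=-\chi_\kappa\cR^a .
\]
The map $\cG$ is analytic near $(0,\pi_0)$ and vanishes for $W=0$. It does not depend on $\kappa$, and $\partial_W\cG(0,\pi_0)$ is invertible by Lemma~\ref{lin}. Thus there is $r>0$ such that, whenever $\|\pi-\pi_0\|<r$ and $\|g\|_{\cY}<r$, the equation $\cG(W,\pi)=g$ has a unique solution in a fixed small ball about zero. This solution is analytic in $(\pi,g)$. After decreasing $r$, it satisfies (a), since invertibility is an open condition. It also satisfies (c), since $Z^k\subset C(\bar I;H^{k-1}(\Omega))$.

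By \eqref{flat} and $N>k$, we have $\|\chi_\kappa\cR^a\|_{\cY}\to0$ as $\kappa\to0$ when $\pi=\pi_0$. Fix $\kappa$ so that this norm is less than $r$. By continuity, it remains so for $\pi$ close to $\pi_0$, and we choose such a $\pi$ with real $V_j\in\cA$.

The involution $f(s)\mapsto\overline{f(-s)}$ commutes with $D$, $J_0$, $P$, $Q$, and the nonlinear functions in $\cR$. It fixes $V^a$, $\chi$, and $\chi_\kappa$. Hence (b) follows from uniqueness.
\end{proof}

\section{Analyticity in time and in the tangential directions}\label{s5}

Let $V^\ep$ be the function given by Lemma~\ref{exist}.

\begin{Lemma}\label{tan}
There is a holomorphic map $(\ep,t,\mu)\mapsto\mathbf V(\ep,t,\mu)\in H^{k-1}(\Omega)$, defined near $(\ep_0,0,0)$, such that
\[
\mathbf V(\ep,i\ell s,\mu)=V^\ep(s,\Phi_\mu(\cdot))
\]
for real $(\ep,s,\mu)$ close to $(\ep_0,0,0)$.
\end{Lemma}

\begin{proof}
Choose $\zeta\in C_c^\infty(-\kappa,\kappa)$ with $\zeta(0)=1$, and let $\Psi_\lambda(s)=s+\lambda\zeta(s)$. For small $\gamma=(\lambda,\mu)\in\R^{1+d}$, define
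\[
\Gamma_\gamma f(s,x)=f(\Psi_\lambda(s),\Phi_\mu(x)).
\]
These operators act on $Z^j$, $Z^j_\sharp$, and $B_\sharp$, and they are strongly continuous in $\gamma$. We show that $\Gamma_\gamma W^\ep$ solves an equation which depends analytically on $\gamma$.

\emph{Step 1: Transformation rules.} The operator $\Gamma_\gamma$ commutes with products, with nonlinear functions, and with the trace on $\partial\Omega$. Moreover,
\begin{equation}\label{rules}
\Gamma_\gamma Df=\frac{D\Gamma_\gamma f}{\Psi_\lambda'},\qquad
\Gamma_\gamma\nabla f=(\nabla\Phi_\mu)^{-T}\nabla\Gamma_\gamma f,\qquad
\Gamma_\gamma J_\sigma f=J_\sigma(\Psi'_\lambda\Gamma_\gamma f),
\end{equation}
where the last identity requires $\Psi_\lambda(\sigma)=\sigma$.

The pull-back $G\mapsto(\nabla\Phi_\mu)^TG\circ\Phi_\mu$ preserves the range of $Q$. It carries the $L^2$ product to the product with the weight $g_\mu=(\det\nabla\Phi_\mu)(\nabla\Phi_\mu)^{-1}(\nabla\Phi_\mu)^{-T}$. Hence it conjugates $Q$ to the projection $Q_\mu$ onto the range of $Q$ which is orthogonal for this weight. Explicitly,
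\[
\Gamma_\gamma QG=(\nabla\Phi_\mu)^{-T}Q_\mu\bigl((\nabla\Phi_\mu)^T\Gamma_\gamma G\bigr),\qquad
Q_\mu=\bigl(I+Q(g_\mu-I)\bigr)^{-1}Qg_\mu .
\]
By Lemma~\ref{flow} and the Neumann series, $Q_\mu$ is analytic in $\mu$ as an operator on $Z^j$. Since $Q_\mu Q=Q$, we also obtain
\[
\Gamma_\gamma P\bigl((\nabla\xi)^Tv\bigr)=(\nabla\Phi_\mu)^{-T}(I-Q_\mu)P\bigl((\nabla\Gamma_\gamma\xi)^T\Gamma_\gamma v\bigr).
\]
By Lemma~\ref{bil}, the right side is an analytic function of $(\mu,\Gamma_\gamma\xi,\Gamma_\gamma v)$ with values in $Z^k$.

The given functions $S$, $w$, $V_j$, and $\nabla\psi$ enter the transformed equation through their compositions with $\Phi_\mu$, which are analytic in $\mu$ by Lemma~\ref{flow}. The term $\nabla\psi(\eta)$ becomes $\nabla\psi(\Phi_\mu+\ep\Gamma_\gamma\xi)$, and $\Gamma_\gamma V^a$ is a polynomial in $\Psi_\lambda(s)$. Finally, $\chi$ and the right side of \eqref{eq} are unchanged by the composition with $\Psi_\lambda$, since they equal $1$ and $0$, respectively, for $|s|\le\kappa$.

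\emph{Step 2: The case $\lambda=0$.} By Step~1, applying $\Gamma_{(0,\mu)}$ to \eqref{eq} gives an equation
\[
\mathcal H(\ep,\mu,\Gamma_{(0,\mu)}W^\ep)=0,
\]
where $\mathcal H$ is analytic near $(\ep_0,0,W^{\ep_0})$, with values in $Z^{k-1}_\sharp\times Z^{k-1}_\sharp\times Z^k_\sharp\times B_\sharp$. Let $\Pi=(I,Q,P,I)$ be the projection of this space onto $\cY$. At the base point, $\partial_W(\Pi\mathcal H)=(1-\chi)\cL+\chi\cK_0$, which is invertible by Lemma~\ref{exist}(a). Therefore, $\Pi\mathcal H=0$ has a locally unique solution, and this solution is analytic in $(\ep,\mu)$. By continuity, it coincides with $\Gamma_{(0,\mu)}W^\ep$. In particular, the functions
\[
\xi_*=\xi|_{s=1}=i\ell\int_0^1v\,ds,\qquad\theta_*=\theta|_{s=1}=i\ell\int_0^1\Theta\,ds
\]
are such that $(\ep,\mu)\mapsto(\xi_*,\theta_*)\circ\Phi_\mu\in H^k(\Omega)$ is analytic.

\emph{Step 3: General $\gamma$.} The point $s=0$ is moved by $\Psi_\lambda$, but $s=1$ is not. We thus write
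\[
\xi=\xi_*+J_1v,\qquad\theta=\theta_*+J_1\Theta
\]
in \eqref{eq} and regard $\xi_*$ and $\theta_*$ as given. By \eqref{rules} and Step~2, the function $\Gamma_\gamma W^\ep$ again solves an equation which is analytic in $(\ep,\gamma,W)$. After applying $\Pi$, its linearization at the base point is $(1-\chi)\cL+\chi\cK_1$, which is invertible by Lemma~\ref{exist}(a). As in Step~2, we conclude that $\Gamma_\gamma W^\ep$, and hence $\Gamma_\gamma V^\ep$, is analytic in $(\ep,\gamma)$ with values in $Z^k$. Since $\Psi_\lambda(0)=\lambda$, the lemma follows by setting $\mathbf V(\ep,i\ell\lambda,\mu)=\Gamma_\gamma V^\ep|_{s=0}$.
\end{proof}

From here on, $V^\ep(t)$ stands for $\mathbf V(\ep,t,0)$, where $t$ is a small complex number. By analytic continuation, we have $\mathbf V(\ep,t,\mu)=V^\ep(t)\circ\Phi_\mu$ for real $\mu$, and $\cR=0$ for all small $t$. By Lemma~\ref{exist}(b), the function $V^\ep(t)$ is real when $\ep$ and $t$ are real. Note also that $H^{k-1}(\Omega)$ embeds in the space of $C^2$ functions on $\bar\Omega$ with bounded derivatives.

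\section{Analyticity in the normal direction}\label{s6}

We use the following form of the abstract Cauchy--Kovalevskaya theorem \cite{Ni,Nis}. Let $(\cO_\rho)_{0<\rho\le\rho_0}$ be a scale of Banach spaces whose norms increase with $\rho$, and let $Y_0\in\cO_{\rho_0}$. Assume that, for all $\rho'<\rho$, the map $\mathcal F$ is holomorphic from $\{|y|<y_0\}\times\{\|Y-Y_0\|_\rho<r\}$ to $\cO_{\rho'}$, and that
\begin{equation}\label{CK}
\|\mathcal F(y,Y)-\mathcal F(y,\tilde Y)\|_{\rho'}\le\frac{C\|Y-\tilde Y\|_\rho}{\rho-\rho'},\qquad
\|\mathcal F(y,Y_0)\|_{\rho'}\le\frac C{\rho_0-\rho'} .
\end{equation}
Then, for each $\rho<\rho_0$, the problem $\partial_yY=\mathcal F(y,Y)$, $Y(0)=Y_0$, has a solution which is holomorphic near $y=0$ with values in $\cO_\rho$.

\begin{Lemma}\label{normal}
For every $x_0\in\partial\Omega$, the function $V^\ep(t,x)$ extends holomorphically in $(\ep,t,x)$ to a neighborhood of $(\ep_0,0,x_0)$.
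\end{Lemma}

\begin{proof}
Identify the tangent plane at $x_0$ with $\R^{d-1}$, and set
\[
\Xi(x',y)=\Phi_{x'}\bigl(x_0-y\nu(x_0)\bigr).
\]
By Lemma~\ref{flow}, this is an analytic chart near $x_0$, in which $\bar\Omega$ corresponds to $y\ge0$. We express all functions in this chart, so that $\eta=\Xi+\ep\xi$, and we write $\partial_i=\partial_{x'_i}$ for $i<d$. Let $\cO_\rho$ be the algebra of bounded holomorphic functions of $(\ep-\ep_0,t,x')$ in the polydisc of radius $\rho$. In the chart, $V=\mathbf V(\ep,t,x')(x_0-y\nu(x_0))$. By Lemma~\ref{tan}, the vector
\[
Y=(V,\partial_tV,\partial_1V,\dots,\partial_{d-1}V)
\]
is therefore a $C^1$ function of $y\in[0,y_0]$ with values in $\cO_{\rho_0}$, if $y_0$ and $\rho_0$ are small.

We use the equation $R_1=0$, the $y$-component of $R_2=0$, and the $(y,i)$-components of $\curl R_3=0$. In the chart, they read
\begin{align*}
&a\,\partial_tp\,\det(\partial_1\eta,\dots,\partial_{d-1}\eta,\partial_y\eta)
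+\sum_{i<d}\det(\partial_1\eta,\dots,\partial_iv,\dots,\partial_{d-1}\eta,\partial_y\eta)\\
&\qquad\qquad+\det(\partial_1\eta,\dots,\partial_{d-1}\eta,\partial_yv)=0,\\
&\partial_yp+b\,\partial_y\eta\cdot\partial_tv=0,\\
&\partial_yv\cdot\partial_i\eta-\partial_iv\cdot\partial_y\eta-\partial_y\theta\,\partial_iS+\partial_i\theta\,\partial_yS
=\partial_yw\cdot\partial_i\Xi-\partial_iw\cdot\partial_y\Xi,\qquad i<d .
\end{align*}
In the sum, $\partial_iv$ takes the place of $\partial_i\eta$. For $\partial=\partial_i$ and $\partial=\partial_y$, we substitute
\[
\partial\eta=\partial\Xi+\ep\int_0^t\partial v\,dt',\qquad
\partial\theta=\int_0^t(\partial_p\Theta\,\partial p+\partial_S\Theta\,\partial S)\,dt' .
\]
The resulting equations are linear in $\partial_yV$ and have the form
\begin{equation}\label{sideways}
\bigl(\mathbf M(y)+\mathbf K(y,Y)\bigr)\partial_yV=\mathbf g(y,Y).
\end{equation}
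Here
\[
\mathbf M(q,u)=\bigl(\det(\partial_1\Xi,\dots,\partial_{d-1}\Xi,u),\ q,\ (u\cdot\partial_i\Xi)_{i<d}\bigr)
\]
is an invertible matrix, holomorphic in $(x',y)$. Each term of the linear operator $\mathbf K$ contains at least one integral $\int_0^t$.

We regard the components of $Y$ as independent variables. Choose $r$, $y_0$, and $\rho_0$ so small that $(S,p)$ stays in a compact subset of the domain of holomorphy of $a$, $b$, and $\Theta$ whenever $|y|<y_0$, $\rho\le\rho_0$, and $\|Y-Y(0)\|_\rho<2r$. On this set, $\mathbf g$ and $\mathbf K$ are holomorphic, $\mathbf g$ is bounded in $\cO_\rho$ uniformly in $\rho$, and $\|\mathbf K\|\les\rho$, since $\int_0^t$ has norm at most $\rho$ on $\cO_\rho$. After decreasing $\rho_0$, we may solve \eqref{sideways} by the Neumann series and obtain
\[
\partial_yV=\mathbf G(y,Y).
\]
The map $\mathbf G$ is holomorphic and uniformly bounded with values in $\cO_\rho$. Hence it is uniformly Lipschitz in $Y$ on the ball of radius $r$. It follows that
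\[
\partial_yY=\mathcal F(y,Y):=(\mathbf G,\partial_t\mathbf G,\partial_1\mathbf G,\dots,\partial_{d-1}\mathbf G),
\]
and $\mathcal F$ satisfies \eqref{CK} by Cauchy's estimates.

Let $\tilde Y$ be the holomorphic solution with $\tilde Y(0)=Y(0)$, and let $\rho=\rho_0/2$. For small $y\ge0$, both $Y$ and $\tilde Y$ lie in the ball of radius $r$ about $Y(0)$ in $\cO_\rho$. Iterating the first inequality in \eqref{CK} $n$ times, with steps of size $\rho/2n$, we get
\[
\|Y(y)-\tilde Y(y)\|_{\rho/2}\le\frac{2r}{n!}\Bigl(\frac{2Cny}{\rho}\Bigr)^n .
\]
The right side tends to zero as $n\to\infty$ if $2eCy<\rho$. Thus $Y=\tilde Y$ for small $y\ge0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{main}]
By Lemma~\ref{normal} and compactness, there is $d_0>0$ such that $V^\ep(t,\cdot)$ is bounded and holomorphic in a fixed complex neighborhood of $\{x\in\bar\Omega:\dist(x,\partial\Omega)\le d_0\}$, for $(\ep,t)$ in a bidisc about $(\ep_0,0)$.

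On the remaining set $\Omega'\subset\Omega$, the matrix $M$ is uniformly positive. By Lemma~\ref{flow}, for $x\in\Omega'$ and $z\in\mathbb C^d$ in a fixed small polydisc, the equation $\Phi_\mu(x)=x+z$ has a solution $\mu(x,z)=O(|z|)$. It is holomorphic in $z$ and real for real $z$. Hence
\[
V^\ep(t,x+z)=\mathbf V\bigl(\ep,t,\mu(x,z)\bigr)(x)
\]
defines a holomorphic extension. Let $\mathbf V_\alpha$ be the Taylor coefficients of $\mathbf V$ at $(\ep_0,0,0)$. For small $\rho$, we have $\sum_\alpha\rho^{|\alpha|}\|\mathbf V_\alpha\|_{H^{k-1}}<\infty$. After shrinking the polydiscs, we obtain
\[
|V^\ep(t,x+z)|\le\sum_\alpha\rho^{|\alpha|}|\mathbf V_\alpha(x)|,
\]
and the right side belongs to $L^2\cap L^\infty$. Cauchy's estimates in $z$ now show that $(\ep,t)\mapsto V^\ep(t)$ is bounded and holomorphic with values in $X(\tau)$, for some $\tau>0$. We take $\tau$ so small that also $S\in X(\tau)$.

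Let $\ep$ and $t$ be real. Since $R_4=0$ on $\partial\Omega$, we have $\partial_t\psi(\eta)=0$ there, and thus $\eta(t,\cdot)$ maps $\partial\Omega$ into itself. For $|t|\le T$, with $T$ small, the map $\eta(t,\cdot)$ is close to the identity in $W^{1,\infty}$, so it is an analytic diffeomorphism of $\bar\Omega$. By \eqref{weber}, the function $(p,v,S)\circ\eta^{-1}$ is a real-analytic solution of \eqref{euler} on $[-T,T]\times\bar\Omega$. Its datum is $U_0^\ep=(V^\ep(0),S)$. Differentiating the boundary condition in $t$ gives the compatibility conditions of all orders. The property (i) is Lemma~\ref{exist}(c), and the identity $Pv_0^\ep=Pw$ is the equation $PR_3=0$ at $t=0$.
\end{proof}

\section{Proofs of the density theorems}\label{s7}

The next lemma is in the spirit of \cite{RM}. The additional point is that the corrections leave the entropy and the solenoidal part of the velocity unchanged.

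\begin{Lemma}\label{smooth}
Let $U_0=(p_0,v_0,S_0)\in\cM^m_{\ep_0}$. Assume that $S^n,w^n\in H^\infty$ satisfy $S^n\to S_0$ and $w^n\to Pv_0$ in $H^m$. Then there exist $U^n=(p^n,v^n,S^n)\in H^\infty$ such that $U^n\to U_0$ in $H^m$, $Pv^n=Pw^n$, and $\cC_j(U^n)=0$ for $0\le j\le N$.
\end{Lemma}

\begin{proof}
Start with any $p^n,\tilde v^n\in H^\infty$ converging to $p_0,v_0$ in $H^m$, and set $v^n=Pw^n+Q\tilde v^n$. We correct this sequence successively for $j=0,\dots,N$.

The function $U_j$ is a polynomial in the derivatives of $U$ of orders $1,\dots,j$, with coefficients depending on $U$, and each monomial contains $j$ derivatives in total. The terms of order $j$ are linear. Their symbol is $(-\mathsf A(U,\cdot))^j$, where $\mathsf A$ is the symbol of the system \eqref{euler}. If $v\cdot\nu=0$, then
\[
\mathsf A(U,\nu)(q,u,\dot S)=(a^{-1}u\cdot\nu,\ b^{-1}q\nu,\ 0).
\]
For odd $j$, we add $(q,0,0)$ to $U$, where $q\in C_c^\infty(\bar\Omega)$ vanishes on $\partial\Omega$ along with its derivatives of order less than $j$, and $\partial_\nu^jq=g$. For even $j$, we add $(0,\nabla\phi,0)$, where $\phi\in C_c^\infty(\bar\Omega)$ vanishes on $\partial\Omega$ along with its derivatives of order at most $j$, and $\partial_\nu^{j+1}\phi=g$. These corrections do not change $S$, $Pv$, or $\cC_i$ for $i<j$. They change $\cC_j$ by
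\[
-b^{-1}(ab)^{-(j-1)/2}g\quad\text{($j$ odd)},\qquad (ab)^{-j/2}g\quad\text{($j$ even)}.
\]
Here we used that $v\cdot\nu=0$ has already been arranged when $j\ge1$. Thus there is a smooth function $g=g^n$ for which the corrected datum satisfies $\cC_j=0$.

If $j\le m-1$, then $\cC_j\colon H^m(\Omega)\to H^{m-j-1/2}(\partial\Omega)$ is continuous, by the product estimates and $m>d/2+1$. Since $\cC_j(U_0)=0$, we get $g^n\to0$ in $H^{m-j-1/2}(\partial\Omega)$. By the trace theorem, the corrections may be chosen to converge to zero in $H^m$.

If $j\ge m$, let $y=\dist(x,\partial\Omega)$ and extend $g$ constantly along the normals. We take $q=\chi(y/r)(-y)^jg/j!$ or $\phi=\chi(y/r)(-y)^{j+1}g/(j+1)!$. For fixed $n$, the $H^m$ norm of the correction is $O(r^{j-m+1/2})$, and we choose $r$ so that it is less than $1/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Choose $S^n,w^n\in\cA$ converging to $S_0$ and $Pv_0$ in $H^m$. If either limit belongs to $\cA$, take the corresponding sequence to be constant. By Lemma~\ref{smooth}, there is $n$ with $\|U^n-U_0\|_{H^m}<\delta/2$. We then apply Lemma~\ref{main} to $U^n$, with $S=S^n$, $w=w^n$, and $\delta/2$ in place of $\delta$.
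\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
(a) Apply Theorem~\ref{T1}, with $\delta/2$ in place of $\delta$, at each point $(\ep_0,U_0)\in\mathsf K$. The resulting family provides the required datum for all pairs $(\ep,U)$ with $|\ep-\ep_0|<\ep_1$ and $\|U-U_0\|_{H^m}<\delta/2$. Finitely many of these open sets cover $\mathsf K$.

(b) For $\ep_0=0$, the datum $(0,w,S)$ is a steady solution of \eqref{euler}. Thus \eqref{Va} gives $V^a=(0,w)$, and $\cR^a=0$ when $\ep=0$, because $\Theta=0$ for $p=0$. The coefficients of $V^a$ already belong to $\cA$, so they need not be changed in the proof of Lemma~\ref{exist}. By uniqueness, $W^0=0$. Hence the family in Lemma~\ref{main} satisfies $U^0_0=(0,w,S)$. The estimate follows since $\ep\mapsto U_0^\ep\in X(\tau)$ is analytic.
\end{proof}

\section{Quasilinear wave systems}\label{s8}

The system \eqref{wave} has no transported quantities, and it becomes elliptic in imaginary time. Sections~\ref{s5} and~\ref{s6} may therefore be replaced by a theorem of Morrey \cite{Mo}: a solution of class $C^3$, up to the boundary, of an analytic strongly elliptic second-order system is analytic in the interior and up to any analytic portion of the boundary on which it vanishes.

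\begin{proof}[Proof of Theorem~\ref{T3}]
In this proof, $k>d/2+4$ is an arbitrary integer. Let $u^a=\sum_{j\le k+1}t^ju_j/j!$, with $t=i\ell s$, and set
\[
\cR(u)=-\partial_s^2u-\ell^2\dive\mathbf f(\nabla u),\qquad
\cL W=-\partial_s^2W-\ell^2\dive(\mathbb A\nabla W).
\]
Then $u^a=0$ on $\partial\Omega$ and $\cR(u^a)=O(s^k)$. Let $\cX$ consist of the functions in $Z^k_\sharp$ which vanish on $I\times\partial\Omega$, and let $\cY=Z^{k-2}_\sharp$.

By G\aa rding's inequality and the Lax--Milgram lemma, for small $\ell$ the Dirichlet problem $\omega_n^2W_n-\ell^2\dive(\mathbb A\nabla W_n)=E_n$ has a unique solution, and $\omega_n^2|W_n|_0+|\omega_n||W_n|_1\les|E_n|_0$. Elliptic regularity gives $|W_n|_{j+2}\les|E_n|_j+\omega_n^2|W_n|_j$. As in Lemma~\ref{model}, we conclude that $\cL\colon\cX\to\cY$ is invertible, uniformly for small $\ell$. Since $\mathbf f'(\nabla u^a)-\mathbb A=O(\ell)$ in $W^{k,\infty}$, we also have $\|\chi(\cR'(u^a)-\cL)\|\les\ell$.

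Fix a small $\ell$. As $\kappa\to0$, we have $\chi_\kappa\cR(u^a)\to0$ in $\cY$. By the inverse function theorem, the equation
\[
(1-\chi)\cL W+\chi\bigl(\cR(u^a+W)-\cR(u^a)\bigr)=-\chi_\kappa\cR(u^a)
\]
has a unique small solution for small $\kappa$, and $W\to0$ in $Z^k$ as $\kappa\to0$. The function $u=u^a+W$ is of class $C^3$ and satisfies $\cR(u)=0$ for $|s|<\kappa$. By uniqueness, $u(-s)=\overline{u(s)}$.

Since $\nabla u$ is uniformly close to $\nabla u_0$, the equation $\cR(u)=0$ is a strongly elliptic system for $(\operatorname{Re}u,\operatorname{Im}u)$. By Morrey's theorem, $u$ is analytic near $\{0\}\times\bar\Omega$. Its continuation to real $t$ is a real solution of \eqref{wave}, whose data converge to $(u_0,u_1)$ in $H^{k-2}(\Omega)$ as $\kappa\to0$. As $k$ is arbitrary, a diagonal argument completes the proof.
\end{proof}

\end{document}
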